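\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\diag}{\operatorname{diag}}
\title[Rational affiliated operators]{Rationality criteria for arbitrary tuples and for bounded operators}
\author{Claude}
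\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Yin characterized the affiliated operators that are rational in a tuple $X$ with $\Delta(X)=d$ by a tensor equation.
We determine when this equation is solvable for an arbitrary tuple; for selfadjoint or unitary tuples the answer is the $*$-regular closure.
We then prove that, for such tuples with bounded liberation gradients and no eigenvalues, every bounded rational operator can be built from bounded inverses.
This was known for free Haar unitaries and free semicircular elements, and now holds for arbitrary atomless free variables and for $q$-Gaussians.
No integrability condition can replace boundedness of the gradients, and under maximal $\Delta$ we give a necessary and sufficient condition.
We also prove Connes's finite-rank criterion for all tracial free products, and a dual system criterion that needs no normality.
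\end{abstract}
\maketitle

\section{Introduction}

A rational expression in a tuple $X=(X_1,\ldots,X_d)$ from a tracial $W^*$-probability space $(\M,\tau)$ defines, when its inverses exist, an element of the algebra $L^0(\M)$ of affiliated operators.
We study two questions.
How can one recognize the operators that arise in this way?
If such an operator is bounded, can it be obtained using bounded inverses only?

Connes \cite[Section IV.5]{Con94} conjectured, in analogy with Kronecker's theorem on Hankel matrices, that a finite-rank commutator detects rationality in the reduced $C^*$-algebra of a free group.
Duchamp and Reutenauer \cite{DR97} proved this.
Linnell \cite{Lin00} extended the criterion to affiliated operators and answered the second question positively for free groups.
Miyagawa \cite{Miy22} obtained both results for free semicircular elements, and showed in \cite{Miy26} that in these two cases square-integrable rational operators are already bounded.
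In these works boundedness comes from an explicit orthogonal expansion and Haagerup's inequality.

Yin \cite[Theorem 1.4]{Yin26} answered the first question for the tuples with $\Delta(X)=d$, which by \cite{MSY23} are those that generate the free field.
The same paper shows that the second question can have a negative answer for such tuples, and leaves open the problem of a general criterion \cite[Section 6.2]{Yin26}.
We remove the hypothesis on $\Delta$, and we give such a criterion for selfadjoint or unitary tuples with $\Delta(X)=d$.
Our main analytic tool is a spectral gap theorem that requires no orthogonal expansion.

\subsection{A criterion for arbitrary tuples}
Write $U:=L^0(\M)$, $H:=L^2(\M,\tau)$ and $\Omega:=1\in H$.
Let $P_\Omega$ be the projection onto $\C\Omega$, let $\F(H)$ be the finite-rank operators, and let $\rho$ denote right multiplication.
Subalgebras are unital, and $\A_X$ is the algebra generated by $X$.

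The \emph{division closure} $\Div_BS$ of a subset $S$ of an algebra $B$ is the smallest subalgebra containing $S$ and closed under inversion in $B$.
The \emph{rational closure} $\Rat_BA\supseteq\Div_BA$ of a subalgebra $A$ consists of the entries of inverses of those matrices over $A$ that are invertible over $B$.
An operator is \emph{rational in $X$} if it lies in $\Div_U\A_X$.
Every $x\in U$ has a Moore--Penrose inverse $x^\dagger\in U$.
The \emph{$*$-regular closure} $\R(S)$ is the smallest $*$-subalgebra of $U$ containing $S$ and closed under $x\mapsto x^\dagger$ \cite{LS12}.

As in \cite{Yin26}, a \emph{fraction pair} for $u\in U$ is $Q=(s,a,b,t)\in\M^4$ with $s,t$ invertible in $U$ and $u=s^{-1}a=bt^{-1}$.
For an operator $D$ on $H$ we put $\Gamma[Q,D]:=sDb-aDt$.
Unadorned tensor products are algebraic and over $\C$, and we omit the superscript $\mathrm{op}$ used in \cite{Yin26}.
Define $\Psi_i$ on $U\otimes U$ by
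\[
 \Psi_i(x\otimes y):=xX_i\otimes y-x\otimes X_iy .
\]

\begin{definition}
For a subalgebra $A\subseteq U$, let $\Z(A)$ be the set of products $gPh$ of a row, a matrix and a column over $U$ such that $P$, $gP$ and $Ph$ have entries in $A$.
\end{definition}

With $c=gP$ and $e=Ph$ we have $gPh=cP^\dagger e$.
Thus $\Z(A)$ is defined like the rational closure, except that $P$ may be singular if $c$ lies in its row space and $e$ in its column space.

\begin{theorem}\label{thm:all}
Let $X\in\M^d$ be arbitrary. For $u\in U$ the following are equivalent:
\begin{enumerate}
\item $u\in\Z(\A_X)$.
\item $\sum_i\Psi_i(k_i)=u\otimes1-1\otimes u$ for some $k_i\in U\otimes U$.
\item For every fraction pair $Q$ for $u$ there are $\ell_i\in U\otimes U$ with
\begin{equation}\label{eq:tensor}
 \sum_i\Psi_i(\ell_i)=a\otimes t-s\otimes b.
\end{equation}
\item For some fraction pair, \eqref{eq:tensor} has a solution with $\ell_i\in\M\otimes\M$.
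\item For some fraction pair $Q$ there are $T_i\in\F(H)$ with
\begin{equation}\label{eq:cert}
 \sum_i[\rho(X_i),T_i]=\Gamma[Q,P_\Omega].
\end{equation}
\end{enumerate}
The solutions are unique if and only if $\Delta(X)=d$.
We always have $\Div_U\A_X\subseteq\Z(\A_X)$, with equality if $\Div_U\A_X$ is von Neumann regular.
If every $X_i$ is selfadjoint or unitary, then $\Z(\A_X)=\R(X)$, and regularity is also necessary for equality.
\end{theorem}

When $\Delta(X)=d$ the division closure is a division ring, and we recover \cite[Theorem 1.4]{Yin26}.
That theorem is false verbatim for general tuples (Example~\ref{ex:scope}), and the last assertion gives its exact range among selfadjoint or unitary ones.
The proof is short.
It combines Yin's manipulation of fractions with the zigzag description of dominions of rings \cite{Sil67,Maz68,Isb69} and with Jaikin-Zapirain's observation that $*$-regular closures are epic \cite{Jai19}.

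\subsection{Bounded rational operators}
The following notion is due to Voiculescu \cite{Voi99}, up to sign.

\begin{definition}
The $*$-subalgebras $A_1,\ldots,A_d\subseteq\M$ have \emph{liberation gradients} $j_1,\ldots,j_d\in L^1(\M,\tau)$ if, for all $i$, all $i_1,\ldots,i_m$ and all $x_l\in A_{i_l}$,
\begin{equation}\label{eq:grad}
 \tau(j_ix_1\cdots x_m)=\sum_{l:\,i_l=i}\bigl(\tau(x_1\cdots x_l)\,\tau(x_{l+1}\cdots x_m)-\tau(x_1\cdots x_{l-1})\,\tau(x_l\cdots x_m)\bigr).
\end{equation}
The gradients are \emph{bounded} if all $j_i\in\M$.
For a tuple $X$ we take $A_i$ to be the $*$-algebra generated by $X_i$.
\end{definition}

Free subalgebras have gradients zero.
Tuples with bounded conjugate variables, such as the $q$-Gaussians for $-1<q<1$, have bounded gradients (Example~\ref{ex:conj}).

\begin{theorem}\label{thm:bounded}
Suppose that $A_1,\ldots,A_d$ have bounded liberation gradients.
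Put $C_i:=\R(A_i)\cap\M$ and $\D:=\Div_\M(C_1\cup\cdots\cup C_d)$. Then
\[
 \R(A_1\cup\cdots\cup A_d)\cap\M=\D,
\]
and every element of $\R(A_1\cup\cdots\cup A_d)$ has the form $bt^{-1}$ with $b,t\in\D$.
\end{theorem}

\begin{corollary}\label{cor:tuples}
Let $X$ have bounded liberation gradients, with every $X_i$ selfadjoint or unitary.
Then $\R(X)\cap\M$ is the division closure in $\M$ of the $X_i$ and their eigenprojections.
If no $X_i$ has an eigenvalue, then
\[
 \Div_U\A_X\cap\M=\Div_\M\A_X\subseteq C^*(X).
\]
\end{corollary}

In particular, the kernel projection of a matrix of polynomials in free selfadjoint variables has entries in the $C^*$-algebra generated by the variables and their eigenprojections.
The dimensions of such kernels are studied in \cite{SS15,BBL19,ACSY21}.
Proposition~\ref{prop:sharp} shows that the corollary fails if the gradients are only assumed to lie in every $L^p$ with $p<\infty$, or to satisfy any other integrability condition.

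The exact condition is geometric.
Let $E:M_n(\M)\to M_n(\C)$ be the map that applies $\tau$ entrywise.

\begin{definition}\label{def:trans}
The $*$-subalgebras $C_1,\ldots,C_d\subseteq\M$ are \emph{transversal} if the following holds for every $n$.
Whenever $q_i\in M_n(C_i)$ are projections and $E(1-\bigvee_iq_i)$ is invertible, there is $\kappa>0$ such that
\[
 \Bigl\|\sum_i\xi_i\Bigr\|^2\geq\kappa\sum_i\|\xi_i\|^2\qquad(\xi_i\in q_iH^n).
\]
\end{definition}

\begin{theorem}\label{thm:exact}
Suppose $\Delta(X)=d$, and consider the following assertions.
\begin{enumerate}
\item The algebras $\R(X_i)\cap\M$, $1\leq i\leq d$, are transversal.
\item For every rational $u$ and every fraction pair for $u$, the solution of \eqref{eq:tensor} lies in $(\M\otimes\M)^d$.
\item If $\alpha L^{-1}\beta$ is a minimal linear representation of a rational function $r\neq0$ and $r(X)$ is bounded, then $L(X)$ is invertible over $\M$.
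\item $\Div_U\A_X\cap\M=\Rat_\M\A_X$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.
If every $X_i$ is selfadjoint or unitary, all four are equivalent and $\Rat_\M\A_X=\Div_\M\A_X$.

Any tuple with bounded liberation gradients and no eigenvalues satisfies $\Delta(X)=d$ and \textup{(1)}.
\end{theorem}

Assertion (2) sharpens \cite[Theorem 1.7]{Yin26}, which places the solution in $(H\otimes H)^d$ when a liberation dual system exists.
For tuples that are not selfadjoint or unitary, we do not know whether $\Rat_\M$ can be replaced by $\Div_\M$ in (4).

\subsection{Analytic criteria}
Let $\M=N_1*\cdots*N_d$ be a tracial free product.
Let $P_i$ be the projection of $H$ onto the closed span of the reduced words whose last letter lies in $N_i$.
Signed sums of these projections are free Hilbert transforms in the sense of Mei and Ricard \cite{MR17}.
The analogue of Connes's conjecture holds with no condition on the free factors.

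\begin{theorem}\label{thm:free}
Put $S:=N_1\cup\cdots\cup N_d$.
An operator $u\in\M$ lies in $\Div_\M S$ if and only if every $[P_i,u]$ has finite rank.
An operator $u\in U$, with any fraction pair $Q$, lies in $\Div_US$ if and only if every $\Gamma[Q,P_i]$ has finite rank.
\end{theorem}

A \emph{dual system} for $X$ consists of operators $D_1,\ldots,D_d$ with $\M\Omega\subseteq\dom D_i\cap\dom D_i^*$ and $[X_j,D_i]=\delta_{ij}P_\Omega$ on $\M\Omega$.
If the $X_i$ are normal and generate $\M$, then finite rank of the $\Gamma[Q,D_i]$ for one dual system characterizes rationality \cite[Theorem 1.9]{Yin26}.
This fails for a circular element \cite[Example 6.4]{Yin26}.
Both hypotheses can be dropped if all dual systems are tested.

\begin{theorem}\label{thm:dual}
Let $X\in\M^d$ admit a dual system, and let $Q$ be a fraction pair for $u\in U$.
Then $u$ is rational in $X$ if and only if $\Gamma[Q,D_i]$ has finite rank for every dual system $(D_1,\ldots,D_d)$ and every $i$.
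\end{theorem}

\subsection{Organization}
Section~\ref{sec:prelim} collects the algebraic background, and Section~\ref{sec:all} proves Theorem~\ref{thm:all}.
Section~\ref{sec:gap} shows that bounded liberation gradients imply transversality.
From this, Section~\ref{sec:bounded} derives Theorems~\ref{thm:bounded} and~\ref{thm:exact}.
Section~\ref{sec:analytic} proves the two analytic criteria, and Section~\ref{sec:examples} gives examples and the sharpness result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regular rings and linearization}
A ring is von Neumann regular if each element $P$ has an \emph{inner inverse} $P^-$, meaning $PP^-P=P$.
Matrices over such a ring also have inner inverses \cite[Theorem 1.7]{Goo91}.
A matrix $P$ over $U$ has range projection $PP^\dagger$ and kernel projection $1-P^\dagger P$.
Since $P^\dagger P=P^*(PP^*)^-P$ for any inner inverse of $PP^*$, both projections have entries in $\R(S)$ whenever $P$ does.
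Note also that $\R(S)\cap\M\subseteq W^*(S)$ for $S\subseteq\M$.
An element of $\M$ is invertible in $U$ exactly when it is injective.

The next lemma is standard.

\begin{lemma}\label{lem:lin}
Let $A$ be generated by $*$-subalgebras $C_1,\ldots,C_d\subseteq\M$, and let $\D:=\Div_\M A$.
\begin{enumerate}
\item $\D$ is a $*$-algebra, and a matrix over $\D$ that is invertible over $\M$ is invertible over $\D$. Hence $\D=\Rat_\M A$.
\item Every matrix over $\D$ equals $\alpha L^{-1}\beta$, where $\alpha,\beta$ are scalar, $L=\sum_iL^{(i)}$ is invertible over $\M$, and $L^{(i)}$ has entries in $C_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $\D^*$ is division closed and contains $A$, so $\D=\D^*$.
A positive invertible matrix has an invertible corner entry with a positive invertible Schur complement.
By induction on the size, its inverse has entries in $\D$ if it does.
The formula $T^{-1}=(T^*T)^{-1}T^*$ now gives (1).

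The elements of the form in (2) include $x\in C_i$, by taking $L=\left(\begin{smallmatrix}1&-x\\0&1\end{smallmatrix}\right)$.
They are closed under sums, products and inversion in $\M$, by taking
\[
 \begin{pmatrix}L&0\\0&L'\end{pmatrix},\qquad
 \begin{pmatrix}L&-\beta\alpha'\\0&L'\end{pmatrix},\qquad
 \begin{pmatrix}L&\beta\\\alpha&0\end{pmatrix}.
\]
Direct sums extend this from elements to matrices.
\end{proof}

\subsection{Tensors and finite-rank operators}
We regard $U\otimes U$ as a bimodule through $s(x\otimes y)t=sx\otimes yt$, so that each $\Psi_i$ is a bimodule map.
For matrices, $y\otimes z$ is the matrix product with entries multiplied by $\otimes$.
In particular, a row and a column give $y\otimes z=\sum_\nu y_\nu\otimes z_\nu$.

We use two facts from \cite[Section 2.4 and Lemma 3.1]{Yin26}.
First, the formula $\Theta(x\otimes y)\xi:=\tau(y\xi)x$ defines a bijection $\Theta:H\otimes H\to\F(H)$ with
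\[
 \Theta(1\otimes1)=P_\Omega,\qquad \Theta(skt)=s\Theta(k)t\quad(s,t\in\M),\qquad [\rho(X_i),\Theta(k)]=\Theta(\Psi_i(k)).
\]
Second, denominators can be cleared: for $k_1,\ldots,k_d\in U\otimes U$ there are injective $s,t\in\M$ with all $sk_it\in\M\otimes\M$.

The condition $\Delta(X)=d$ says that $\sum_i[\rho(X_i),T_i]=0$ has no nonzero finite-rank solution \cite{CS05,MSY23}.
By the two facts, this is equivalent to injectivity of $(k_i)\mapsto\sum_i\Psi_i(k_i)$ on $(U\otimes U)^d$.

\subsection{The free field}\label{sub:field}
Suppose $\Delta(X)=d$.
Evaluation at $X$ identifies the free field with $F:=\Div_U\A_X=\Rat_U\A_X$ \cite[Theorem 1.1]{MSY23}.
In particular, no $X_i$ has an eigenvalue.
The free difference quotients are the derivations $\partial_i:F\to F\otimes F$ with $\partial_iX_j=\delta_{ij}1\otimes1$.
They satisfy $\sum_i\Psi_i(\partial_iu)=u\otimes1-1\otimes u$; see \cite[Sections 2.1 and 3]{Yin26}.

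Every $r\in F$ has a \emph{linear representation} $r=\alpha L^{-1}\beta$, where $\alpha$ is a scalar row, $\beta$ is a scalar column, and $L=L_0+\sum_iL_iX_i$ has scalar coefficients and is invertible over $F$.
If $r\neq0$ and $L$ has minimal size, then the entries of $\alpha L^{-1}$ are linearly independent over $\C$, and so are those of $L^{-1}\beta$ \cite[Proposition 7]{CR94}.

\section{Rationality for arbitrary tuples}\label{sec:all}

For a subalgebra $A\subseteq U$, let $\J(A)$ be the sub-bimodule of $U\otimes U$ generated by the tensors $a\otimes1-1\otimes a$ with $a\in A$.
The quotient by $\J(A)$ is $U\otimes_AU$.
By the Leibniz rule, $\J(\A_X)$ is the sum of the ranges of the $\Psi_i$.
Part (1) below is the zigzag theorem of \cite{Sil67,Maz68,Isb69}, and one inclusion in (3) is the epicity result of \cite{Jai19}.
We include the proofs.

\begin{proposition}\label{prop:zigzag}
Let $A\subseteq U$ be a subalgebra.
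\begin{enumerate}
\item $u\in\Z(A)$ if and only if $u\otimes1-1\otimes u\in\J(A)$.
\item $\Z(A)$ is a division closed subalgebra containing $A$. It lies in every von Neumann regular subalgebra of $U$ that contains $A$.
\item If $A=A^*$, then $\Z(A)=\R(A)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) If $u=gPh\in\Z(A)$, then $gPh\otimes_A1=g\otimes_APh=gP\otimes_Ah=1\otimes_AgPh$.

Conversely, suppose $u\otimes1-1\otimes u=ya\otimes z-y\otimes az$, with a row $y$ and a column $z$ over $U$ and a diagonal matrix $a$ over $A$.
Put $g:=(y,u)$, $h:=\binom zu$ and
\[
 L:=\begin{pmatrix}a&-1&0&0\\0&0&-1&0\end{pmatrix},\quad
 R:=\begin{pmatrix}1&0\\a&0\\0&0\\0&1\end{pmatrix},\quad
 \alpha_0:=(0,0,0,1),\quad
 \beta_0:=\begin{pmatrix}0\\0\\1\\0\end{pmatrix}.
\]
Then $LR=0$, and the hypothesis says that $\alpha:=gL+\alpha_0$ and $\beta:=Rh+\beta_0$ satisfy $\alpha\otimes\beta=0$.
Let $\pi$ be the scalar projection onto the span of the vectors $\varphi(\beta)$, where $\varphi$ runs over the linear functionals on $U$.
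Then $\pi\beta=\beta$ and $\alpha\pi=0$.
For $P:=L\pi R$ we obtain
\[
 gP=-\alpha_0\pi R,\qquad Ph=L(1-\pi)\beta_0,\qquad gPh=-\alpha_0\pi(\beta-\beta_0)=\alpha_0\pi\beta_0-u.
\]
So $P$, $gP$ and $Ph$ have entries in $A$.
The scalar $\alpha_0\pi\beta_0$ can be absorbed as an additional diagonal block, whence $u\in\Z(A)$.

(2) By (1), $\Z(A)$ is the set of $u$ commuting with $\omega:=1\otimes_A1$ in the bimodule $U\otimes_AU$.
This is a division closed subalgebra containing $A$.
For the second assertion, use $gPh=(gP)P^-(Ph)$ with an inner inverse $P^-$ over the regular subalgebra.

(3) By (2), $\Z(A)\subseteq\R(A)$, and $\Z(A)$ is $*$-closed by its definition.
Let $x\in\Z(A)$ be selfadjoint, with support $p$.
Then $p\omega(1-p)=x^\dagger\omega x(1-p)=0$, and likewise $(1-p)\omega p=0$.
Hence $p\in\Z(A)$, and $x^\dagger=(x+1-p)^{-1}-(1-p)\in\Z(A)$.
For general $x$ use $x^\dagger=(x^*x)^\dagger x^*$.
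Thus $\R(A)\subseteq\Z(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The equivalence of (1) and (2) is Proposition~\ref{prop:zigzag}(1).
The remaining implications are those of \cite{Yin26}.
For $(2)\Rightarrow(3)$ take $\ell_i=sk_it$.
For $(3)\Rightarrow(4)$ choose injective $s',t'$ with $s'\ell_it'\in\M\otimes\M$, and use the pair $(s's,s'a,bt',tt')$.
For $(4)\Rightarrow(5)$ take $T_i=-\Theta(\ell_i)$.
For $(5)\Rightarrow(2)$ take $k_i=-s^{-1}\Theta^{-1}(T_i)t^{-1}$.
Uniqueness amounts to injectivity of $\sum_i\Psi_i$, that is, to $\Delta(X)=d$.

Proposition~\ref{prop:zigzag}(2) gives the comparison with $\Div_U\A_X$.
If each $X_i$ is selfadjoint or unitary, the $*$-algebra $A$ generated by $X$ lies in $\Z(\A_X)$.
Therefore $\J(A)=\J(\A_X)$ and $\Z(\A_X)=\Z(A)=\R(X)$.
This ring is regular, which proves the last assertion.
\end{proof}

\section{Transversality under bounded liberation gradients}\label{sec:gap}

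For projections $q_1,\ldots,q_d\in M_n(\M)$, put
\[
 B:=(q_1,\ldots,q_d),\qquad q:=\diag(q_1,\ldots,q_d),\qquad K:=1-\bigvee_iq_i.
\]
The inequality in Definition~\ref{def:trans} says that $B^*B\geq\kappa q$.
When it holds, $Y:=(B^*B+1-q)^{-1}B^*$ is bounded and satisfies $YB=q$.
Hence its block rows $Y_i\in M_n(\M)$ satisfy
\begin{equation}\label{eq:Y}
 Y_iq_j=\delta_{ij}q_i,
\end{equation}
and $K=1-BY$.
Conversely, bounded solutions of \eqref{eq:Y} imply the inequality.

\begin{theorem}\label{thm:gap}
If $A_1,\ldots,A_d$ have bounded liberation gradients, then $W^*(A_1),\ldots,W^*(A_d)$ are transversal.
\end{theorem}

For two free algebras, the condition that $E(K)$ be invertible appears in the work of Belinschi, Bercovici and Liu \cite{BBL19}, who use subordination to determine the trace of $K$.
We need the norm estimate, and obtain it by bounding all negative moments of $B^*B$.

\begin{proof}
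Both sides of \eqref{eq:grad} are normal in each $x_l$, so it holds for $x_l\in W^*(A_{i_l})$.
Taking entries, it also holds for matrices, with $E$ in place of $\tau$.

Fix projections $q_i\in M_n(W^*(A_i))$, not all zero, with $E(K)\geq c>0$.
For $\varepsilon>0$ put
\[
 W:=BB^*=\sum_iq_i,\qquad G:=(\varepsilon+W)^{-1},\qquad R:=q(\varepsilon+B^*B)^{-1}.
\]
Let $\Tr$ be the unnormalized trace on matrices over $\M$, with associated norm $\|\cdot\|_1$.
The map $E$ preserves $\Tr$ and is contractive for $\|\cdot\|_1$.
Let $\nu$ be the spectral distribution of $B^*B$ in the corner $q$ with respect to $\Tr$.
It is a finite nonzero measure on $[0,d]$, and on $(0,d]$ it agrees with the distribution of $W$.
For $k\geq0$ define
\[
 m_k:=\int\frac{d\nu(t)}{(\varepsilon+t)^k},\qquad b_k:=\int\frac{\sqrt t\,d\nu(t)}{(\varepsilon+t)^{k+1}}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
 b_k^2\leq m_km_{k+1}.
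\end{equation}

\emph{Step 1: a resolvent identity.}
Apply \eqref{eq:grad} to the words $q_iq_{i_1}\cdots q_{i_m}$ and sum over $i_1,\ldots,i_m$. This gives
\begin{align*}
 E(j_iq_iW^m)={}&E(q_i)E(W^m)-E(q_iW^m)\\
 &+\sum_{l+l'=m-1}\bigl(E(q_iW^lq_i)E(W^{l'})-E(q_iW^l)E(q_iW^{l'})\bigr).
\end{align*}
For $\varepsilon>d$, multiply by $(-1)^m\varepsilon^{-m-1}$ and sum over $m$ to get
\[
 E(j_iq_iG)=E(q_i-q_iGq_i)E(G)-E(q_iG)+E(q_iG)^2.
\]
By analyticity this holds for all $\varepsilon>0$.
Since $q-B^*GB=\varepsilon R$, we have $q_i-q_iGq_i=\varepsilon R_{ii}$, where $R_{ii}$ is the $i$th diagonal block.
Therefore
\begin{equation}\label{eq:SD}
 E(R_{ii})\,E(\varepsilon G)=E(q_iG)-E(q_iG)^2+E(j_iq_iG).
\end{equation}

\emph{Step 2: a recursive inequality.}
Put
\[
 r_{i,k}:=E\bigl((R^{k+1})_{ii}\bigr),\qquad \gamma_{i,k}:=E(q_iG^{k+1}),\qquad \theta_k:=E(WG^{k+1}).
\]
Apply $\frac{(-1)^k}{k!}\frac{d^k}{d\varepsilon^k}$ to \eqref{eq:SD}, using $\varepsilon G=1-WG$. We obtain
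\begin{equation}\label{eq:SDk}
 r_{i,k}E(\varepsilon G)=\sum_{l=1}^kr_{i,k-l}\theta_l+\gamma_{i,k}-\sum_{l=0}^k\gamma_{i,l}\gamma_{i,k-l}+E(j_iq_iG^{k+1}).
\end{equation}
The matrices $r_{i,k}$ and $\theta_l$ are positive, with $\sum_i\Tr r_{i,k}=m_{k+1}$ and $\Tr\theta_l\leq m_l$.
Moreover $E(\varepsilon G)\geq E(K)\geq c$, and
\[
 \|\gamma_{i,k}\|_1\leq\|q_iG^{k+1}\|_1\leq\|B^*G^{k+1}\|_1=b_k .
\]
Put $\Lambda:=\sum_i(1+\|j_i\|)$.
Taking traces in \eqref{eq:SDk} and summing over $i$ yields
\begin{equation}\label{eq:rec}
 c\,m_{k+1}\leq\sum_{l=1}^km_lm_{k+1-l}+d\sum_{l=0}^kb_lb_{k-l}+\Lambda b_k\qquad(k\geq0).
\end{equation}

\emph{Step 3: the first moment.}
From now on $0<\varepsilon\leq1$, and constants are independent of $\varepsilon$ and $k$.
For $\sigma>0$, splitting the integral at $\sigma$ gives
\[
 b_0\leq\bigl(\nu((0,\sigma])\,m_1\bigr)^{1/2}+m_0\sigma^{-1/2}.
\]
Here a possible atom of $\nu$ at $0$ does not contribute, because the integrand vanishes there.
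The case $k=0$ of \eqref{eq:rec} gives $cm_1\leq(d+1)b_0^2+\Lambda^2$.
Choose $\sigma$ with $4(d+1)\nu((0,\sigma])\leq c$.
The term in $m_1$ can then be absorbed on the left, so $m_1$ and $b_0$ are bounded by a constant $\Lambda_1$.

\emph{Step 4: the higher moments.}
Let $k\geq1$.
By \eqref{eq:CS},
\[
 2b_lb_{k-l}\leq m_lm_{k+1-l}+m_{l+1}m_{k-l}\qquad(1\leq l\leq k-1).
\]
The other terms of \eqref{eq:rec} that involve $b$ add up to $(2db_0+\Lambda)b_k$.
By \eqref{eq:CS} and Step 3, this is at most $\frac c2m_{k+1}+\Lambda_2m_k$.
Finally $m_1\geq m_0/(d+1)$, so $m_k$ is at most a constant times $m_1m_k$.
Altogether,
\[
 m_{k+1}\leq\Lambda_3\sum_{l=1}^km_lm_{k+1-l}\qquad(k\geq1).
\]
Comparison with the recursion for the Catalan numbers gives $m_k\leq(4\Lambda_3)^{k-1}\Lambda_1^k$.

Let $t_0$ be the least point of the support of $\nu$.
Then $m_k^{1/k}\to(\varepsilon+t_0)^{-1}$, so $\varepsilon+t_0\geq(4\Lambda_1\Lambda_3)^{-1}$.
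Letting $\varepsilon\to0$ shows $t_0>0$.
Since $\Tr$ is faithful, $B^*B\geq t_0q$.
\end{proof}

\section{Bounded rational operators}\label{sec:bounded}

\subsection{Kernel projections}
For $u\in U$, let
\begin{equation}\label{eq:graph}
 p_u:=\binom1u(1+u^*u)^{-1}(1,\,u^*)\in M_2(\M)
\end{equation}
be the range projection of the column $\binom1u$.
Then $u=(p_u)_{21}(p_u)_{11}^{-1}$, and $(p_u)_{11}$ is invertible in $\M$ if $u$ is bounded.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
The algebras $C_i\subseteq W^*(A_i)$ are transversal by Theorem~\ref{thm:gap}.
Kernel projections of matrices over $C_i$ have entries in $C_i$.
Let $A$ be the algebra generated by the $C_i$, so that $\R(A)=\R(A_1\cup\cdots\cup A_d)$ and $\D\subseteq\R(A)\cap\M$.

\emph{Step 1: if $p_i\in M_N(C_i)$ are projections, then $K:=\bigwedge_ip_i\in M_N(\D)$.}
We may assume $K\neq0$.
As in \cite{BBL19}, we compress to the support $e\in M_N(\C)$ of $E(K)$.
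Faithfulness of $E$ gives $K\leq e$.
The projection $p_i\wedge e$ is the kernel projection of $2-p_i-e$, so it has entries in $C_i$.
Identify $eM_N(\C)e$ with $M_n(\C)$, and put $q_i:=e-p_i\wedge e$.
In this corner $K=1-\bigvee_iq_i$ and $E(K)$ is invertible.
Transversality gives
\[
 K=1-B(B^*B+1-q)^{-1}B^*,
\]
which has entries in $\D$ by Lemma~\ref{lem:lin}(1).

\emph{Step 2: the kernel projection of every matrix $T$ over $\D$ has entries in $\D$.}
Write $T=\alpha L^{-1}\beta$ as in Lemma~\ref{lem:lin}(2).
Consider tuples $(\xi,\eta,\zeta_1,\ldots,\zeta_d)$ of columns over $H$, and let $V_i$ be the subspace defined by
\[
 \zeta_i=L^{(i)}\eta,\qquad \sum_j\zeta_j=\beta\xi,\qquad \alpha\eta=0.
\]
It is the kernel of a matrix over $C_i$.
By Step 1, the projection $K$ onto $V:=\bigcap_iV_i$ has entries in $\D$.
On $V$ we have $\eta=L^{-1}\beta\xi$ and $\zeta_i=L^{(i)}L^{-1}\beta\xi$.
So the scalar matrix $Z$ that selects the coordinate $\xi$ is bounded below on $V$ and maps $V$ onto $\ker T$.
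The projection onto $\ker T$ is therefore
\[
 ZK\,(KZ^*ZK+1-K)^{-1}KZ^*,
\]
and it has entries in $\D$.
Taking adjoints, the same is true of range projections.

\emph{Step 3.}
Let $u\in\R(A)$.
By Proposition~\ref{prop:zigzag}, $u=gPh$ with $P$, $c:=gP$ and $e:=Ph$ over $A$.
If $P\eta=ex$, where $x\in U$ and $\eta$ is a column over $U$, then $c\eta=gex=ux$.
Every $x$ occurs in such a relation, with $\eta=hx$.
Hence, if $K$ is the kernel projection of $(e,-P)$, the columns of $\diag(1,c)K$ generate the right $U$-module $\binom1uU$.
The range projection of this matrix is thus $p_u$, and Step 2 gives $p_u\in M_2(\D)$.
Both conclusions follow from the remarks after \eqref{eq:graph}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tuples}]
The operators $f(X_i)$, where $f$ agrees with a rational function outside a finite set, form a $*$-algebra closed under $\dagger$.
This algebra therefore contains $\R(X_i)$.
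If $f(X_i)$ is bounded, no pole $\lambda$ of the rational function is an accumulation point of the spectrum.
Then $X_i-\lambda+e_\lambda$ is invertible in $\M$, where $e_\lambda$ is the possibly zero eigenprojection.
So $f(X_i)$ is a polynomial in $X_i$, eigenprojections and such inverses.
Conversely, eigenprojections of $X_i$ lie in $\R(X_i)$.
Theorem~\ref{thm:bounded} gives the first assertion.
The second follows from
\[
 \Div_\M\A_X\subseteq\Div_U\A_X\cap\M\subseteq\R(X)\cap\M
\]
and the fact that $C^*(X)$ is closed under inversion in $\M$.
\end{proof}

\subsection{The exact criterion}
The following lemma is a bounded counterpart of \cite[Lemma 4.8]{Yin26}.
Its last step follows \cite[Lemma 4.6]{Yin26}.

\begin{lemma}\label{lem:legs}
Suppose that no $X_i$ has an eigenvalue and that the algebras $\R(X_i)\cap\M$ are transversal.
If $k_i\in U\otimes U$ and $\ell:=\sum_i\Psi_i(k_i)\in\M\otimes\M$, then all $k_i\in\M\otimes\M$.
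If $\ell=0$, then all $k_i=0$.
\end{lemma}
\begin{proof}
Write $k_i=y_i\otimes z_i$ with a row $y_i$ and a column $z_i$.
Choose a row $w$ of $n$ linearly independent elements of $U$ whose span contains the entries of all $y_i$ and $y_iX_i$, and such that $\ell=w\otimes v$ with $v\in\M^n$.
There are scalar matrices $S_i,S_i'$ with $y_i=wS_i$ and $y_iX_i=wS_i'$.
For $Z_i:=S_i'-S_iX_i$ we get
\[
 wZ_i=0,\qquad \Psi_i(k_i)=w\otimes Z_iz_i,\qquad \sum_iZ_iz_i=v.
\]
Let $q_i$ be the range projection of $Z_i$.
It has entries in $\R(X_i)\cap\M$, and $wq_i=0$.
Thus $w=wK$ for $K=1-\bigvee_iq_i$.
If $E(K)\xi=0$ with $\xi\in\C^n$, then $K\xi=0$, so $w\xi=0$ and $\xi=0$.
Hence $E(K)$ is invertible, and \eqref{eq:Y} gives $Z_iz_i=Y_iv\in\M^n$.
It follows that $\Psi_i(k_i)\in U\otimes\M$, and that $\Psi_i(k_i)=0$ if $\ell=0$.

The map $\Psi_i$ is injective on $U\otimes V$ for every left $\C[X_i]$-module $V$.
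Indeed, write a nonzero element of its kernel with the least number of simple tensors.
Its left factors span a finite-dimensional space that is invariant under right multiplication by $X_i$.
This gives $y(X_i-\lambda)=0$ with $y\neq0$, which is impossible.
Taking $V=U$ proves the assertion for $\ell=0$.
Taking $V=U/\M$ shows $k_i\in U\otimes\M$.

The conjugate-linear map $x\otimes y\mapsto y^*\otimes x^*$ carries the $\Psi_i$ to the negatives of the corresponding maps for $(X_1^*,\ldots,X_d^*)$.
That tuple satisfies the same hypotheses, so also $k_i\in\M\otimes U$.
Hence $k_i\in\M\otimes\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Theorem~\ref{thm:gap} and Lemma~\ref{lem:legs} prove the final assertion, and Lemma~\ref{lem:legs} proves $(1)\Rightarrow(2)$.
We use the notation of Subsection~\ref{sub:field}.

$(2)\Rightarrow(3)$.
The fraction pair $(1,u,u,1)$ shows that each $\partial_i$ maps $F\cap\M$ into $\M\otimes\M$.
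Put $g:=\alpha L^{-1}$ and $h:=L^{-1}\beta$. Then
\[
 \partial_ir=-g\otimes L_ih,\qquad \partial_ih=-L^{-1}L_i\otimes h\qquad(1\leq i\leq d).
\]
If a scalar column $\xi$ is annihilated by $\alpha,L_1,\ldots,L_d$, then $gL_0\xi=gL\xi=\alpha\xi=0$.
Independence of the entries of $g$ gives $L_0\xi=0$, so $L\xi=0$ and $\xi=0$.
Thus the rows of $\alpha,L_1,\ldots,L_d$ span all scalar rows.
Symmetrically, the columns of $\beta,L_1,\ldots,L_d$ span all scalar columns.

Since $r$ is bounded, the first formula and the independence of the entries of $g$ show that each $L_ih$ is bounded.
So is $\alpha h=r$, and hence $h$ is bounded.
The second formula and the independence of the entries of $h$ now show that each $L^{-1}L_i$ is bounded.
So is $L^{-1}\beta=h$, and hence $L^{-1}$ is bounded.

$(3)\Rightarrow(4)$.
Assertion (3) gives $F\cap\M\subseteq\Rat_\M\A_X$.
The reverse inclusion holds because $F=\Rat_U\A_X$.

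Now let each $X_i$ be selfadjoint or unitary.
Then $\Div_\M\A_X$ contains the $X_i^*$, so it equals $\Rat_\M\A_X$ by Lemma~\ref{lem:lin}.

$(4)\Rightarrow(1)$.
The division rings $F$ and $\C(X_i)$ are $*$-closed, so $F=\R(X)$ and $\C(X_i)=\R(X_i)$.
The derivations $\delta_i:=\Psi_i\partial_i$ satisfy
\[
 \delta_if=\delta_{ij}(f\otimes1-1\otimes f)\qquad(f\in\C(X_j)),
\]
since both sides are derivations that agree on $X_j$.
By (4) and the rule $\delta_i(P^{-1})=-P^{-1}\delta_i(P)P^{-1}$, they map $F\cap\M$ into $\M\otimes\M$.

Let $q_i$ be as in Definition~\ref{def:trans}.
The projection $K=1-\bigvee_iq_i$ is the kernel projection of $\sum_iq_i$, so it has entries in $F\cap\M$.
Applying $\delta_i$ to $Kq_j=0$ gives $\delta_i(K)q_j=\delta_{ij}K\otimes q_i$.
Therefore the bounded matrices $Y_i:=E(K)^{-1}(\tau\otimes\mathrm{id})(\delta_i(K))$ satisfy \eqref{eq:Y}.
\end{proof}

\section{Analytic criteria}\label{sec:analytic}

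\begin{proof}[Proof of Theorem~\ref{thm:free}]
The $N_i$ have gradients zero (Example~\ref{ex:conj}), and $\R(N_i)\cap\M=N_i$.
Let $A$ be the algebra generated by $S$, and put $\D:=\Div_\M S$.
Theorem~\ref{thm:bounded} gives $\R(A)\cap\M=\D$ and $\R(A)=\Div_US$.

An element $x\in N_j$ commutes with $P_i$ for $i\neq j$, and with $P_j+P_\Omega$. Hence
\begin{equation}\label{eq:Pi}
 [P_i,x]=\delta_{ij}[x,P_\Omega]\qquad(x\in N_j).
\end{equation}
The elements of $\M$ whose commutators with all $P_i$ have finite rank form a division closed algebra.
By \eqref{eq:Pi} it contains $\D$.

Conversely, let $u\in\M$ and suppose $[P_i,u]=\Theta(k_i)$ with $k_i\in H\otimes H$.
Since $\sum_iP_i=1-P_\Omega$, we have $\sum_ik_i=u\otimes1-1\otimes u$.
By Proposition~\ref{prop:zigzag}, it suffices to show that each $k_i\in\J(A)$.

Fix $i$ and put $N:=N_i$.
Let $E_N$ be the conditional expectation onto $N$, and let $e_N$ be the projection onto $L^2(N)$.
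On $\F(H)$ define $\phi(T):=\Tr_H(e_NT)$, so that $\phi(\Theta(y\otimes z))=\tau(yE_N(z))$.
This functional has two vanishing properties.

First, $\phi(x[n,P_\Omega]x')=0$ for $x,x'\in\M$ and $n\in N$, because $E_N$ is $N$-linear.
By \eqref{eq:Pi} and the Leibniz rule, $\phi(x[P_i,v]x')=0$ for all $v\in A$.

Second, $\phi([P_i,v])=0$ for every $v\in\M$ such that $[P_i,v]$ has finite rank.
Indeed, $e_N\leq P_i+P_\Omega$ gives $e_N[P_i+P_\Omega,v]e_N=0$, and $\phi([P_\Omega,v])=0$.

For $x,x'\in A$ we have
\[
 x[P_i,u]x'=[P_i,xux']-[P_i,x]ux'-xu[P_i,x'],
\]
so the two properties give $\phi(x[P_i,u]x')=0$.
Write $k_i=y\otimes z$ with a row $y$ and a column $z$ over $H$.
We have shown $\tau(xyE_N(zx'))=0$, and density of $A$ yields $yE_N(zx')=0$ for all $x'\in A$.
Let $p$ be the supremum of the range projections of the columns $E_N(zx')$, $x'\in A$.
It is a projection with entries in $N$, and $yp=0$.
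Also $E_N((1-p)zx')=0$ for all $x'\in A$, whence $pz=z$.
Thus $k_i=y\otimes pz-yp\otimes z\in\J(A)$, and the first assertion is proved.

For $u\in U$, let $P_i$ act diagonally on $H^2$ and write
\[
 \Gamma[Q,P_i]=(-a,\,s)\,(1-p_u)P_ip_u\binom tb .
\]
The row has kernel projection $p_u$, and the column has range projection $p_u$.
So $\Gamma[Q,P_i]$ has finite rank if and only if $(1-p_u)P_ip_u$ does.
As $P_i$ is selfadjoint, this is equivalent to finite rank of $[P_i,p_u]$.
By the first assertion, this holds for all $i$ exactly when $p_u\in M_2(\D)$, that is, when $u\in\R(A)$.
\end{proof}

For the next proof we recall three facts about a dual system $(D_i)$.
None of them uses normality.
\begin{enumerate}
\item[(a)] If $\Gamma[Q,D_i]$ has finite rank, its closure lies in $\F(H)$, and the same holds for every other fraction pair for $u$ \cite[Lemmas 4.3, 4.9 and 5.2]{Yin26}.
\item[(b)] A finite-rank solution of \eqref{eq:cert} satisfies $T_i=\overline{\Gamma[Q,D_i]}$ \cite[Lemma 5.3]{Yin26}.
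\item[(c)] The operator $C:=\sum_i[\rho(X_i),D_i]-P_\Omega$ on $\M\Omega$ commutes with all $X_j$, and $\M\Omega\subseteq\dom C^*$ \cite[Proposition 5.6 and its proof]{Yin26}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Fact (b) with $Q=(1,0,0,1)$ gives $\Delta(X)=d$.
If $u$ is rational, Theorem~\ref{thm:all}(5) together with (a) and (b) gives the finite-rank condition.

Conversely, assume that condition, and fix a dual system $(D_i)$.
Put
\[
 T_i:=\overline{\Gamma[Q,D_i]},\qquad T:=\sum_i[\rho(X_i),T_i]-\Gamma[Q,P_\Omega]\in\F(H).
\]
Then $T=\Gamma[Q,C]$ on $\M\Omega$.
By Theorem~\ref{thm:all}, it suffices to prove $T=0$.

Since $X_1$ has no eigenvalue, $\M$ has no finite-dimensional summand, so it contains a Haar unitary $v$.
The unitary $V:=\rho(v)$ satisfies $V^k\to0$ weakly as $|k|\to\infty$.
By the closed graph theorem, $C$ and $C^*$ define bounded maps from $\M$ to $H$.
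For $\lambda\in\ell^1(\mathbb N)$, the series $C_\lambda:=\sum_k\lambda_kV^kCV^{-k}$ and its formal adjoint therefore converge on $\M\Omega$.
By (c), $(D_1+C_\lambda,D_2,\ldots,D_d)$ is a dual system.
Hence $T_\lambda:=\sum_k\lambda_kV^kTV^{-k}$ has finite rank for every $\lambda$.

The sets $\{\lambda:\operatorname{rank}T_\lambda\leq N\}$ are closed.
By Baire's theorem and linearity, the ranks of the $T_\lambda$ are bounded by some $N$.
Suppose $\langle\eta,T\xi\rangle\neq0$, and let $\lambda$ be the indicator function of $\{m,2m,\ldots,(N+1)m\}$.
Since $T$ is compact,
\[
 \langle V^{lm}\eta,\,T_\lambda V^{l'm}\xi\rangle\longrightarrow\delta_{ll'}\langle\eta,T\xi\rangle\qquad(1\leq l,l'\leq N+1)
\]
as $m\to\infty$.
So $T_\lambda$ has rank at least $N+1$ for large $m$, a contradiction.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Scope of the criteria}

\begin{example}\label{ex:scope}
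Let $X$ be selfadjoint, with distribution the average of $\delta_0$ and Lebesgue measure on $[1,2]$.
Then $\Div_U\A_X$ consists of the rational functions of $X$ with no pole at $0$.
The eigenprojection $1-XX^\dagger$ is not of this form, but it satisfies the conditions of Theorem~\ref{thm:all}.
So for general tuples these conditions do not characterize the division closure.

They do characterize it for many tuples with $\Delta(X)<d$.
For instance, let $X$ generate a locally indicable group, such as $\mathbb Z^d$ or an orientable surface group.
Then $\Div_U\A_X$ is a division ring by \cite{JL20}, so Theorem~\ref{thm:all} applies with $\Z(\A_X)=\Div_U\A_X$.
\end{example}

\begin{example}\label{ex:conj}
The right side of \eqref{eq:grad} is unchanged when adjacent letters from the same algebra are merged or a scalar letter is absorbed.
For free algebras it vanishes on alternating centered words, so the gradients are zero.

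Next, let $X$ be selfadjoint with conjugate variables $\xi_i$ \cite{Voi98}.
This means that $\tau(\xi_ip)=\sum_{p=p'X_ip''}\tau(p')\tau(p'')$ for all words $p$.
Applying this to $X_ip-pX_i$ gives \eqref{eq:grad} with $j_i=[\xi_i,X_i]$.
If the $\xi_i$ are bounded, then so are the gradients, and the $X_i$ have no eigenvalues \cite{Voi98}.
This covers $Y+\sqrt t\,S$ for an arbitrary selfadjoint tuple $Y$, a semicircular system $S$ free from $Y$, and $t>0$ \cite{Voi98}.
It also covers the $q$-Gaussians for all $-1<q<1$, whose conjugate variables are Lipschitz \cite[Theorem 1.1]{MS23} and hence bounded \cite{Dab14}.

Such a tuple has a dual system on $L^2(W^*(X))$; see \cite{Shl06} and \cite[Section 5]{Yin26}.
Combining \cite[Theorem 1.9]{Yin26} with Corollary~\ref{cor:tuples} gives the statement of Connes's conjecture for these tuples.
Namely, $u\in W^*(X)$ has finite-rank commutators with a dual system if and only if it lies in the division closure of $\A_X$ in $C^*(X)$.
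\end{example}

\subsection{Boundedness of the gradients is optimal}
We use the pair $(h,hSh)$ from \cite[Examples 6.3 and 6.6]{Yin26}, with a different distribution for $h$.

\begin{proposition}\label{prop:sharp}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and increasing.
There is a selfadjoint pair $X$ with $\Delta(X)=2$ whose liberation gradients lie in $H$ and satisfy $\tau(\Phi(|j_i|))<\infty$, and for which $\Div_U\A_X\cap\M\not\subseteq C^*(X)$.
\end{proposition}
\begin{proof}
Let $h$ have density proportional to $(t^{-2}+\Phi(8/t))^{-1}$ on $(0,1)$.
Let $S$ be a standard semicircular element free from $h$, and put $\M:=W^*(h,S)$ and $X:=(h,Y)$ with $Y:=hSh$.
Then $h^{-1}\in H$, and $S=h^{-1}Yh^{-1}$ is bounded and rational in $X$.

We have $\Delta(h,S)=2$ by Theorem~\ref{thm:exact}.
Index the maps $\Psi$ by the variables.
The Leibniz rule gives $\Psi_Y(x\otimes y)\in\Psi_S(xh\otimes hy)+\Psi_h(U\otimes U)$.
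Since $h$ is invertible in $U$, a relation $\Psi_h(k_1)+\Psi_Y(k_2)=0$ forces $k_2=0$, and then $k_1=0$.
Thus $\Delta(X)=2$.

For words $w$ in $S$ and elements of $W^*(h)$, freeness gives $\tau(Sw)=\sum_{w=w'Sw''}\tau(w')\tau(w'')$ \cite{Voi98}.
Take $w=apa$, where $p$ is a word in $h,Y$ and $a:=(h+\varepsilon)^{-1}$.
As $\varepsilon\to0$ we have $a\to h^{-1}$ and $ah\to1$ in $H$. Therefore
\[
 \tau(h^{-1}Sh^{-1}p)=\lim_{\varepsilon\to0}\sum_{p=p'Yp''}\tau(ap'h)\,\tau(hp''a)=\sum_{p=p'Yp''}\tau(p')\,\tau(p'').
\]
As in Example~\ref{ex:conj}, it follows that
\[
 j_2=[h^{-1}Sh^{-1},Y]=h^{-1}S^2h-hS^2h^{-1}\in H.
\]
The right sides of \eqref{eq:grad} sum to zero over $i$, so $j_1=-j_2$.
The generalized singular numbers satisfy $\mu_t(j_i)\leq8\mu_{t/2}(h^{-1})$.
Hence $\tau(\Phi(|j_i|))\leq2\tau(\Phi(8h^{-1}))<\infty$.

Finally, let $e_\varepsilon:=1_{(0,\varepsilon]}(h)$, and let $\omega$ be a weak$^*$ limit point, as $\varepsilon\to0$, of the states $x\mapsto\tau(e_\varepsilon x)/\tau(e_\varepsilon)$.
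Since $\|he_\varepsilon\|\leq\varepsilon$ and $\|Ye_\varepsilon\|\leq2\varepsilon$, we have $\omega(h^2)=\omega(Y^2)=0$.
So $\omega$ is multiplicative on $C^*(X)$.
By freeness, $\omega(S)=0$ and $\omega(S^2)=1$.
Therefore $S\notin C^*(X)$.
\end{proof}

\end{document}
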